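\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\tp}{\widetilde{\psi}}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\eps}{\varepsilon}
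\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dxi}{\,\bar{\mathrm{d}}\xi}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Porous medium equations with L\'evy-type pressure]{Porous Medium Equations with L\'evy-type Pressure: General Kernels, Measure Data and Sharp Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tu=\div(u\nabla L^{-1}u)$ for a symmetric L\'evy operator $L$. We show that the minimizing movement scheme produces a weak solution, which satisfies the energy dissipation inequality, for every nonzero L\'evy kernel and every initial probability measure with finite second moment. All transient singular L\'evy measures are allowed as well. This removes the hypotheses of the existence theorem of Foghem, Padilla-Garza and Schmidtchen. We characterize the operators for which the $L^p$ norms do not increase. For a class of operators containing the one for which those authors construct solutions, we prove the energy identity and the sharp $L^1$--$L^\infty$ decay estimate, with a constant depending only on the dimension.
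\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\div(u\nabla v)=0&\text{in }\R^d\times(0,\infty),\\
Lv=u&\text{in }\R^d\times(0,\infty),\\
u(0)=u_0,
\end{cases}
\end{equation}
where $u_0$ belongs to the set $\cP_2$ of probability measures on $\R^d$ with finite second moment. The operator $L$ and its symbol are
\[
Lf(x)=\int\big(2f(x)-f(x+h)-f(x-h)\big)\d\nu(h),\qquad \psi(\xi)=2\int(1-\cos\xi\cdot h)\d\nu(h).
\]
Here $\nu\neq0$ is a symmetric L\'evy measure, that is, an even nonnegative measure on $\R^d\setminus\{0\}$ which integrates $1\wedge|h|^2$. We speak of a L\'evy \emph{kernel} if $\nu$ has a density. Formally, \eqref{eq:main} is the gradient flow of $\frac12\int uL^{-1}u$ for the $2$-Wasserstein distance $W$, see \cite{JKO98,AGS08}. Its regularizing effect is governed by
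\[
\tp(\xi)=|\xi|^2\psi^{-1}(\xi),\qquad\text{where }\psi^{-1}=1/\psi .
\]

\subsection{Relation to earlier work}
For $L=(-\Delta)^s$, weak solutions were constructed in \cite{CV11}. Decay estimates are proved in \cite{CSV13,BIK15}, and measure data are treated in \cite{STV19}. Lisini, Mainini and Segatti \cite{LMS18} obtained solutions, with their sharp decay, from the minimizing movement scheme.

Foghem, Padilla-Garza and Schmidtchen \cite[Theorem 1.1]{FPS25} carried this construction over to L\'evy kernels. They obtain a weak solution and the energy dissipation inequality under four assumptions:
\begin{enumerate}[(a)]
\item $u_0$ has finite energy and finite entropy;
\item $\psi(\xi)\ge c(1\wedge|\xi|^2)$;
\item $\sup_\xi|e^{i\xi\cdot h}-1|^2/\tp(\xi)\to0$ as $h\to0$;
\item $\tp$ is the symbol of a unimodal L\'evy kernel which obeys a scaling condition at the origin.
\end{enumerate}
They also show that $L^p$ norms do not increase if $\tp$ is the symbol of a L\'evy kernel, and they leave decay estimates open. Assumption (d) is restrictive: it forces $\tp(0)=0$, and so excludes every $\nu$ with finite second moment.

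Recently Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS26} proved existence under (a), and $L^\infty$ decay, when $\psi$ and $\tp$ are both symbols of homogeneous kernels with smooth positive angular profiles. They also study confinement, H\"older regularity and convergence to equilibrium, which we do not consider.

\subsection{Our contribution}
We show that none of (a)--(d) is needed for existence, and we prove the missing decay estimates. There are three main ingredients.

First, we derive the Euler--Lagrange equation by moving a small fraction of the mass by a fixed vector, instead of composing with a diffeomorphism. This needs no regularity of the kernel. Such linear variations are classical, see \cite[Chapter 7]{San15} and, for interaction energies, \cite{CDM16}.

Second, the subadditivity of $\sqrt\psi$ gives a stability estimate for the flux $u\nabla v$. It remains valid when $\psi$ has infinitely many zeros.

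Third, the usual Moser iteration, based on the Nash and Stroock--Varopoulos inequalities as in \cite{BIK15}, does not close when $\tp$ grows slowly. We recover the lost dissipation from the long jumps of $\tp$. These have some regularity because $\psi\tp=|\xi|^2$.

We also use the flow interchange technique of \cite{MMS09} and De Giorgi's interpolation, as in \cite{LMS18,FPS25}. For related discrete $L^\infty$ estimates in Keller--Segel models, see \cite{CS18,LM26}.

\subsection{Main results and additional comments}
Our standing assumption is
\begin{equation}\tag{N}\label{N}
\psi^{-1}\in L^1(B_1)\qquad\text{or}\qquad\liminf_{|\xi|\to\infty}\psi(\xi)>0 .
\end{equation}
By the Riemann--Lebesgue lemma, the second alternative holds whenever $\nu$ is not purely singular. Thus \emph{\eqref{N} is automatic for L\'evy kernels}. The first alternative is transience. It is necessary for (a), see Example \ref{ex:N}.

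We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}\d u(x)$ and $\dxi=(2\pi)^{-d}\d\xi$. For a weight $\alpha\ge0$ we put $(f,g)_\alpha=\int\alpha\widehat f\,\overline{\widehat g}\dxi$, $|f|_\alpha^2=(f,f)_\alpha$ and $H^\alpha=\{f\in L^2:|f|_\alpha<\infty\}$. The $L^p(\R^d)$ norm is $\|\cdot\|_p$, and $\|\mu\|$ is the total variation of a measure $\mu$. We set
\begin{gather*}
\cF(u)=\frac12\int\big(|\widehat u|^2-\mathbf 1_{B_1}\big)\psi^{-1}\dxi,\qquad \cH(u)=\int u\log u\d x,\\
\cD(u)=|u|_{\tp}^2,\qquad\cI(u)=\int|\nabla v|^2u\d x,\qquad\m(u)^2=\int|x|^2\d u .
\end{gather*}
The pressure $v=L^{-1}u$ is defined in \eqref{eq:pressure}. In the transient case, $\cF$ and $v$ differ from the energy and the pressure of \cite{FPS25} by additive constants. Finally, the natural length $R(t)$ at time $t$ is defined by
\begin{equation}\label{eq:R}
R(t)^d\,q(R(t))=t,\qquad\text{where}\qquad q(r)=\int(r^2\wedge|h|^2)\d\nu(h).
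\end{equation}
The quantity $q(r)/r^2$ is Pruitt's function \cite{Pru81}. For $L=(-\Delta)^s$ one has $R(t)=c\,t^{1/(d+2-2s)}$.

\begin{theorem}\label{thm:A}
Assume \eqref{N} and let $u_0\in\cP_2$. In $(ii)$ and $(iii)$ the times $0<a<b<\infty$ are arbitrary, and $a=0$ is allowed if $\cH(u_0)<\infty$.
\begin{enumerate}[$(i)$]
\item \textbf{Discrete solutions.} The scheme of Definition \ref{def:scheme} has a unique solution $u_\tau$. It takes values in $\cP_2\cap H^{\tp}$.
\item \textbf{Convergence and regularity.} Every sequence $\tau\to0$ has a subsequence along which $u_\tau(t)\to u(t)$ narrowly for all $t\ge0$. The curve $u$ is $W$-continuous on $[0,\infty)$, of class $AC^2_{\rm loc}$ on $(0,\infty)$, and $u(0)=u_0$. Moreover, $u_\tau\to u$ weakly in $L^2(a,b;H^{\tp})$ and strongly in $L^2(a,b;L^2(\R^d))$.
\item \textbf{Convergence of the velocity.} We have $\nabla v_\tau-\nabla v\rightharpoonup0$ in $L^2(a,b;L^2_{\rm loc})$. If $\liminf_{|\xi|\to\infty}\psi>0$, this holds in $L^2(a,b;L^2(\R^d))$.
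\item \textbf{Weak solution.} For all $\varphi\in C_c^\infty(\R^d\times(0,\infty))$,
\[
\int_0^\infty\!\!\int(\partial_t\varphi-\nabla\varphi\cdot\nabla v)\,u\d x\d t=0 .
\]
\item \textbf{Energy dissipation.} For $a=0$ and for almost every $a>0$,
\begin{equation}\label{eq:EDI}
\cF(u(b))+\int_a^b\cI(u(t))\d t\le\cF(u(a))\qquad\text{for all }b>a .
\end{equation}
\item \textbf{Entropy dissipation and decay.} For all $t>0$ we have $\cF(u(t))<\infty$,
\[
\cH(u(t))+\int_0^t\cD(u(r))\d r\le\cH(u_0),\qquad\text{and}\qquad e^{\cH(u(t))}\le8(d+1)R(t)^{-d}.
\]
\item \textbf{Spreading.} Suppose that, for some $\beta>0$,
\begin{equation}\tag{I}\label{I}
\int(1\wedge|\xi|^2|h|^2)\d\nu(h)\le\beta\,\psi(\xi)\qquad\text{for all }\xi .
\end{equation}
Then, with $C=C(d,\beta)$,
\[
\m(u(t))\le C\big(\m(u_0)+R(t)\big),\qquad\frac1t\int_t^{2t}\|u(r)\|_2^2\d r\le\frac{C}{R(t)^d}\log\Big(2+\frac{\m(u_0)}{R(t)}\Big).
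\]
\end{enumerate}
\end{theorem}

We call any such limit curve a \emph{gradient flow solution}. For $L^p$ bounds we consider the structure condition
\begin{equation}\tag{S}\label{S}
\tp(\xi)=\kappa+A\xi\cdot\xi+2\int(1-\cos\xi\cdot h)\d\tn(h)+\widehat\mu(\xi)\qquad\text{for a.e. }\xi .
\end{equation}
Here $\kappa\in\R$, $A\ge0$ is a symmetric matrix, $\tn$ is a symmetric L\'evy measure (possibly zero), and $\mu\ge0$ is a finite even measure. Equivalently, $\tp$ is a real L\'evy--Khintchine symbol plus the Fourier transform of a finite even signed measure. The $L^p$ bounds of \cite{FPS25,CGPS26} concern special cases of \eqref{S} with $\kappa=0$, $A=0$ and $\mu=0$.

\begin{theorem}\label{thm:B}
Assume \eqref{N}. There are constants $C,c,\eps_d>0$, depending only on $d$, such that the following holds for every $u_0\in\cP_2$ and every gradient flow solution $u$.
\begin{enumerate}[$(i)$]
\item \textbf{Smoothing and decay.} Assume \eqref{S}, and let $t_0=\sup\{t>0:\|\mu\|\,q(R(t))\le\eps_d\}\in(0,\infty]$. Then
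\[
\|u(t)\|_\infty\le C\,R(t\wedge t_0)^{-d}\qquad\text{for all }t>0 .
\]
In particular, if $\mu=0$, then $\|u(t)\|_\infty\le CR(t)^{-d}$ for all $t>0$.
\item \textbf{Energy identity.} Under \eqref{S}, equality holds in \eqref{eq:EDI} for all $0\le a<b$.
\item \textbf{Two-sided $L^p$ bounds.} If \eqref{S} holds with $\kappa\ge0$, then for $1<p\le\infty$ and $t>0$,
\[
c\,\big(\m(u_0)+R(t)\big)^{-d(1-1/p)}\le\|u(t)\|_p\le\min\big\{\|u_0\|_p,\ Cp\,R(t)^{-d(1-1/p)}\big\}.
\]
\item \textbf{Necessity.} Conversely, suppose that every probability density $u_0\in C_c^\infty$ admits a gradient flow solution with $\|u(t)\|_\infty\le\|u_0\|_\infty$ for all $t$. Then \eqref{S} holds with $\kappa\ge0$.
\end{enumerate}
\end{theorem}

If $\mu=0$, then $\kappa=\tp(0)\ge0$. By $(iii)$, the rate $R(t)^{-d}$ is then attained at all times by $u_0=\delta_0$, and at large times by every $u_0$.

Some questions remain open. We do not prove uniqueness. We do not know whether solutions are bounded, or satisfy the energy identity, without \eqref{S}. When $t_0<\infty$ we do not obtain the sharp $L^\infty$ rate for large times.

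Item $(i)$ of Theorem \ref{thm:A} is proved in Section \ref{sec:scheme}, items $(ii)$, $(iii)$, $(vi)$, $(vii)$ in Section \ref{sec:conv}, and items $(iv)$, $(v)$ in Section \ref{sec:weak}. Items $(i)$ and $(iii)$ of Theorem \ref{thm:B} are deduced in Section \ref{sec:conv} from the discrete estimates of Section \ref{sec:reg}. Items $(ii)$ and $(iv)$ are proved in Section \ref{sec:weak}. Section \ref{sec:levy} contains the facts about symbols used throughout, and Section \ref{sec:ex} contains examples.

\section{L\'evy symbols and nonlocal function spaces}\label{sec:levy}

\subsection{The symbol}
Put $\lambda(N)=1/q(1/N)$. The function $q$ is continuous, positive and nondecreasing, $q(0+)=0$, and $q(r)/r^2$ is nonincreasing. Hence $\lambda$ is continuous and nondecreasing, $\lambda(N)\to\infty$ as $N\to\infty$, and $\lambda(N)/N^2$ is nonincreasing. Likewise,
\begin{equation}\label{eq:Rscale}
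\theta^{1/(d+2)}R(t)\le R(\theta t)\le\theta^{1/d}R(t)\qquad(\theta\ge1).
\end{equation}
Since $\sqrt{\psi(\xi)}=\|1-e^{i\xi\cdot h}\|_{L^2(\nu)}$, the function $\sqrt\psi$ is subadditive, and $\psi(\xi)\le4|\xi|^2q(1/|\xi|)\le C(1+|\xi|^2)$. Therefore
\begin{equation}\label{eq:low}
\tp(\xi)\ge\tfrac14\lambda(|\xi|),\qquad\tp(\xi/n)\le\tp(\xi)\quad(n=1,2,\dots).
\end{equation}
Let $\Lambda(r)=\int_{B_r}\tp\dxi$.

\begin{lemma}\label{lem:symbol}
If $\liminf_{|\xi|\to\infty}\psi>0$, then $\psi\ge c(1\wedge|\xi|^2)$. Under \eqref{N},
\begin{equation}\label{eq:uloc}
\sup_{\zeta\in\R^d}\int_{B_1(\zeta)}(1\wedge|\xi|^2)\,\psi^{-1}(\xi)\d\xi<\infty .
\end{equation}
Moreover, $\Lambda(r)\le C(r+r^{d+2})$, and $\Lambda(r/\theta)\le2\Lambda(r)/\theta$ for $\theta\ge1$.
\end{lemma}

\begin{proof}
If $\psi\ge c$ outside $B_{r_0}$, use $\psi(\xi)\ge n^{-2}\psi(n\xi)$ with $n=\lceil r_0/|\xi|\rceil$. This gives the first claim, and \eqref{eq:uloc} in that case. Next, let $\zeta_0$ minimize $\psi$ on a closed ball $B$ of radius $r/2$. Subadditivity gives $\psi(\xi-\zeta_0)\le4\psi(\xi)$ on $B$, so
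\begin{equation}\label{eq:transl}
\int_B\psi^{-1}\le4\int_{B_r}\psi^{-1}.
\end{equation}
This proves \eqref{eq:uloc} in the transient case. By \eqref{eq:uloc}, $\Lambda(r)\le Cr^{d+2}$ for $r\ge1$. By \eqref{eq:low}, $\Lambda(r/n)\le n^{-d}\Lambda(r)$. Taking $n=\lfloor\theta\rfloor$ gives the remaining claims.
\end{proof}

Splitting the frequencies at $|\xi|=1/r$, and using \eqref{eq:low} and $|B_1|\le\frac12(2\pi)^d$, we obtain the Nash inequality
\begin{equation}\label{eq:nash}
\|f\|_2^2\le\tfrac12r^{-d}\|f\|_1^2+4q(r)\cD(f)\qquad(r>0).
\end{equation}
It holds for finite measures too. For $u,g\in\cP_2$ we have $|\widehat u-\widehat g|\le|\xi|W_1(u,g)$, where $W_1$ is the $1$-Wasserstein distance. The same splitting at $|\xi|=N$ gives
\begin{equation}\label{eq:interp}
\|u-g\|_2^2+|u-g|_{\psi^{-1}}^2\le\big(N^{d+2}+\Lambda(N)\big)W_1^2(u,g)+\Big(\frac4{\lambda(N)}+\frac1{N^2}\Big)\cD(u-g).
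\end{equation}

\subsection{Energy, pressure and flux}
Let $\cF_r$ be defined like $\cF$, with $B_r$ in place of $B_1$. Then $\cF_r-\cF$ is a finite constant. Since $0\le1-|\widehat u|^2\le|\xi|^2\m(u)^2$,
\begin{equation}\label{eq:Fr}
-\tfrac12\Lambda(r)\m(u)^2\le\cF_r(u)\le\tfrac12r^{-2}\cD(u).
\end{equation}
Along narrowly convergent sequences with bounded second moments, $\cF$ and $\cD$ are lower semicontinuous, by dominated convergence on $B_1$ and Fatou's lemma. The same is well known for $\cH$. For $u,g$ of finite energy and $0<\eps<1$,
\begin{equation}\label{eq:convex}
\cF((1-\eps)u+\eps g)=(1-\eps)\cF(u)+\eps\cF(g)-\tfrac12\eps(1-\eps)|u-g|^2_{\psi^{-1}} .
\end{equation}

We define the pressure of $u\in\cP_2$ by
\begin{equation}\label{eq:pressure}
v=L^{-1}u:=k_1*u+\cK u,\qquad k_r(x)=\int_{B_r}(\cos x\cdot\xi-1)\psi^{-1}\dxi,\qquad\widehat{\cK u}=\mathbf 1_{B_1^c}\,\psi^{-1}\widehat u .
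\end{equation}
The kernel $k_r$ is smooth and even, with $|D^2k_r|\le\Lambda(r)$, and $\cK u$ is a tempered distribution by \eqref{eq:uloc}. Taking second differences and integrating in $\nu$, Fubini's theorem gives $Lv=u$ in the sense of distributions.

\begin{lemma}[Localization]\label{lem:loc}
Let $\varphi\in C_c^\infty$, and let $\widehat f$ be a function which vanishes on $B_1$. Then
\[
\|\varphi f\|_2+|\varphi f|_\psi\le C_\varphi|f|_\psi .
\]
In particular, $L^{-1}u\in H^1_{\rm loc}$ if $\cD(u)<\infty$. Moreover, $|\cK f|_\psi<\infty$ for every $f\in L^2$ with compact support.
\end{lemma}

\begin{proof}
Let $M=\mathbf 1_{B_1^c}\psi^{-1}$ and $\varpi=(1+\sqrt\psi)|\widehat\varphi|$. As $\varpi$ decays rapidly, $\varpi*M$ is bounded by \eqref{eq:uloc}. Subadditivity and the Cauchy--Schwarz inequality give
\[
(1+\sqrt\psi)|\widehat{\varphi f}|\le|\widehat\varphi|*(\sqrt\psi|\widehat f|)+\varpi*|\widehat f|,\qquad(\varpi*|\widehat f|)^2\le(\varpi*M)\,\big(\varpi*(\psi|\widehat f|^2)\big).
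\]
The estimate follows from Young's inequality. It applies to $\cK u$ and $\nabla\cK u$, because $|\cK u|_\psi^2\le|\nabla\cK u|^2_\psi\le\cD(u)$. For the last claim, choose $\varphi$ with $f=\varphi f$. Then $|\widehat f|^2\le C|\widehat\varphi|*|\widehat f|^2$, and $|\widehat\varphi|*M$ is bounded.
\end{proof}

Consequently, let $\cD(u)<\infty$, and let $f\in L^2$ have compact support, with $u+f\in\cP_2$. Expanding the square gives
\begin{equation}\label{eq:expand}
\cF(u+f)=\cF(u)+\int fv\d x+\tfrac12|f|^2_{\psi^{-1}},\qquad|f|_{\psi^{-1}}<\infty .
\end{equation}
Indeed, the frequencies in $B_1$ contribute $\frac12\iint k_1(x-y)\d u\d u$ to $\cF(u)$. For the other frequencies, the cross term is identified by mollifying $f$.

\begin{proposition}[Stability of the flux]\label{prop:flux}
Let $\eta\in C_c^\infty(\R^d;\R^d)$ and $u,g\in\cP_2\cap H^{\tp}$. Then
\[
\Big|\int\eta\cdot\big(u\nabla L^{-1}u-g\nabla L^{-1}g\big)\Big|\le C_\eta\big(1+\m(u)+\cD(u)^{1/2}+\cD(g)^{1/2}\big)\,|u-g|_{\psi^{-1}} .
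\]
\end{proposition}

\begin{proof}
With $f=u-g$, $v=L^{-1}u$ and $w=\cK f$, the integral equals
\[
\int f\,\eta\cdot\nabla v+\int g\,\eta\cdot\nabla k_1*f+\int g\div(\eta w)-\int g\,w\div\eta .
\]
The first term is at most $|f|_{\psi^{-1}}|\eta\cdot\nabla v|_\psi$. Here $|\eta\cdot\nabla\cK u|_\psi\le C\cD(u)^{1/2}$ by Lemma \ref{lem:loc}, and $|\eta\cdot\nabla k_1*u|_\psi\le C\|\eta\cdot\nabla k_1*u\|_{H^1}\le C(1+\m(u))$. For the second term, $\|\nabla k_1*f\|_\infty\le\Lambda(1)^{1/2}|f|_{\psi^{-1}}$. The last two terms are bounded by $\cD(g)^{1/2}|\eta w|_\psi+\|g\|_2\|w\div\eta\|_2$. We conclude by Lemma \ref{lem:loc}, \eqref{eq:nash} and $|w|_\psi\le|f|_{\psi^{-1}}$.
\end{proof}

\subsection{The structure condition}
Under \eqref{S} we identify $\tp$ with its continuous version. Then $\tp\le C(1+|\xi|^2)$, so $\psi\ge c(1\wedge|\xi|^2)$. Since $\tp(0)\ge0$, the negative part of $\kappa$ satisfies $\kappa_-\le\|\mu\|$. We set
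\begin{align*}
\psi_0(\xi)&=\kappa_++A\xi\cdot\xi+2\int(1-\cos\xi\cdot h)\d\tn,\\
\tl(N)&=\kappa_++N^2\operatorname{tr}A+\int(1\wedge N^2|h|^2)\d\tn .
\end{align*}
Thus $\tp=\psi_0-\kappa_-+\widehat\mu$ and $H^{\tp}=H^{\psi_0}$. With $\delta_hf=f(\cdot+h)-f$,
\begin{equation}\label{eq:form}
(f,g)_{\psi_0}=\kappa_+\int fg+\int A\nabla f\cdot\nabla g+\iint\delta_hf\,\delta_hg\d x\d\tn(h).
\end{equation}
Hence Lipschitz functions vanishing at $0$ operate on $H^{\tp}$. By the Cauchy--Schwarz inequality, \eqref{eq:form} also gives the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
|Q(w)|_{\psi_0}^2\le(w,P(w))_{\psi_0},\qquad\text{where }P(0)=Q(0)=0,\quad P'=(Q')^2 .
\end{equation}

\begin{lemma}\label{lem:compare}
Under \eqref{S} we have $\frac14\lambda(N)\le4\tl(N)+\|\mu\|$ and $\tl(N)\le C(d)(\lambda(N)+\|\mu\|)$ for all $N>0$. If $\kappa\ge0$, then \eqref{I} holds with $\beta=\beta(d)$.
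\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:low} and $\psi_0(\xi)\le4\tl(|\xi|)$.

The mean of $1-\cos\xi\cdot h$ over $\xi\in B_N$ is at least $c(1\wedge N^2|h|^2)$. So the mean of $\psi$ over $B_N$ is at least $cN^2/\lambda(N)$, while $\psi\le4N^2/\lambda(N)$ there. Hence there is a set $E\subset B_N$ with $|E|\ge c|B_N|$ on which $\tp\le C\lambda(N)$. On $E$ we have $\psi_0\le a^2:=C\lambda(N)+2\|\mu\|$.

We now use Ruzsa's covering argument. Take a maximal family of points $\xi_i\in B_N$ for which the sets $\xi_i+E$ are disjoint. It has at most $C$ elements, and the sets $\xi_i+E-E$ cover $B_N$. Since $\sqrt{\psi_0}$ is even and subadditive, its oscillation on each of them is at most $4a$. The image of $B_N$ under $\sqrt{\psi_0}$ is therefore an interval of length at most $Ca$, and it meets $[0,a]$. Thus $\psi_0\le Ca^2$ on $B_N$, and averaging gives $\tl(N)\le Ca^2$.

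If $\kappa\ge0$, then $\|\mu\|\le\tp(0)\le\inf\tp\le C\lambda(N)$ by \eqref{eq:low}. Hence $\tp(\xi)\le C\lambda(|\xi|)$, which is \eqref{I}.
\end{proof}

We fix a radial Schwartz probability density $\rho$ such that $\widehat\rho\ge0$ is supported in $B_1$, and write $\rho_K(x)=K^d\rho(Kx)$. The heat kernel is $G_s$, with $\widehat G_s=e^{-s|\xi|^2}$.

\section{The minimizing movement scheme}\label{sec:scheme}

\begin{proposition}\label{prop:step}
Let $\sigma>0$, and let $g\in\cP_2$ have finite energy and entropy. Then $\frac1{2\sigma}W^2(\cdot,g)+\cF$ has a unique minimizer $u\in\cP_2$. It lies in $H^{\tp}$ and satisfies
\begin{gather}
\tfrac1{2\sigma}W^2(u,g)+\tfrac12|u-g|^2_{\psi^{-1}}\le\cF(g)-\cF(u),\label{eq:stepF}\\
\sigma\cD(u)\le\min\{d,\ \cH(g)-\cH(u)\},\label{eq:stepH}\\
W^2(u,g)\le C(d)r^{-2}+\sigma\Lambda(r)\m(u)^2\qquad(r>0).\label{eq:stepW}
\end{gather}
\end{proposition}

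\begin{proof}
By \eqref{eq:Fr} with $\sigma\Lambda(r)\le\frac12$, minimizing sequences have bounded second moments, so the direct method applies. The function $W^2(\cdot,g)$ is convex along segments. Hence \eqref{eq:convex} gives uniqueness. It also gives \eqref{eq:stepF}, on comparing $u$ with $(1-\eps)u+\eps g$ and letting $\eps\to0$.

By monotone convergence and minimality,
\[
\sigma\cD(u)=\lim_{s\to0}\frac\sigma s\big(\cF(u)-\cF(G_s*u)\big)\le\liminf_{s\to0}\frac{W^2(G_s*u,g)-W^2(u,g)}{2s}.
\]
Adding independent Gaussian noise to an optimal coupling shows that the last quotient is at most $d$. (The resulting bound also appears in \cite{CGPS26}.) By the evolution variational inequality for the heat flow \cite[Chapter 11]{AGS08}, the quotient is also at most $\cH(g)-\cH(G_s*u)$. This proves \eqref{eq:stepH}, and $u\in L^2$ by \eqref{eq:nash}.

For \eqref{eq:stepW}, compare $u$ with $\rho_r*g$. We have $\cF_r(\rho_r*g)\le0$ and $W^2(\rho_r*g,g)\le Cr^{-2}$, and we apply \eqref{eq:Fr} to $u$.
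\end{proof}

\begin{definition}\label{def:scheme}
Let $s_\tau>0$ tend to $0$ with $\tau$. We set $u_\tau^0=G_{s_\tau}*u_0$ and
\[
u_\tau^k=\operatorname*{argmin}_{u\in\cP_2}\Big\{\frac1{2\tau}W^2(u,u_\tau^{k-1})+\cF(u)\Big\},\qquad u_\tau(t)=u_\tau^{\lceil t/\tau\rceil},\qquad v_\tau=L^{-1}u_\tau .
\]
\end{definition}

This is the scheme of \cite{LMS18,FPS25}. The energy, the entropy and the $L^p$ norms of $u^0_\tau$ are finite, and do not exceed those of $u_0$. So Proposition \ref{prop:step} proves Theorem \ref{thm:A} $(i)$.

\begin{theorem}[Euler--Lagrange equation]\label{thm:EL}
In the setting of Proposition \ref{prop:step}, let $v=L^{-1}u$ and $\Phi(x)=\frac12|x|^2+\sigma v(x)$. There is a convex function $\phi:\R^d\to\R$ such that $\phi\le\Phi$ a.e., with equality $u$-a.e. The optimal map from $u$ to $g$ is
\[
\mathbf T=\nabla\phi=\operatorname{id}+\sigma\nabla v\qquad u\text{-a.e.}
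\]
In particular, $\cI(u)=\sigma^{-2}W^2(u,g)$.
\end{theorem}

\begin{proof}
The optimal map $\mathbf T$ exists because $u$ has a density. Fix $h\in\R^d$ and a bounded Borel set $E$, and let $f=(u\mathbf 1_E)(\cdot-h)-u\mathbf 1_E$. Then $u+\eps f\in\cP_2$ for $0<\eps<1$. Sending the displaced mass to its original destination gives
\[
W^2(u+\eps f,g)\le W^2(u,g)+\eps\int_E\big(|x+h-\mathbf T(x)|^2-|x-\mathbf T(x)|^2\big)u\d x .
\]
We combine this with \eqref{eq:expand} and minimality, and let $\eps\to0$. The result is
\[
\int_E\big(\Phi(x+h)-\Phi(x)-\mathbf T(x)\cdot h\big)u(x)\d x\ge0 .
\]
By Fubini's theorem there is a set $E_0$ of Lebesgue points of $\Phi$, of full $u$-measure, such that for each $x\in E_0$
\[
\Phi(y)\ge\Phi(x)+\mathbf T(x)\cdot(y-x)
\]
for almost every $y$, and hence for every Lebesgue point $y$. Let $\phi(y)$ be the supremum of the right-hand side over $x\in E_0$. Then $\phi$ is convex and $\phi\le\Phi$ a.e., so $\phi$ is finite everywhere. On $E_0$ we have $\phi=\Phi$ and $\mathbf T\in\partial\phi$. Finally, $\Phi-\phi\in H^1_{\rm loc}$ by Lemma \ref{lem:loc}, so its gradient vanishes a.e. on its zero set.
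\end{proof}

\section{Improved regularity and decay of discrete solutions}\label{sec:reg}
In this section we write $u^k=u_\tau^k$. Constants depend only on $d$ unless stated otherwise.

\subsection{Entropy and displacement}

\begin{proposition}\label{prop:entropy}
For $k\ge1$ we have $e^{\cH(u^k)}\le8(d+1)R(k\tau)^{-d}$.
\end{proposition}

\begin{proof}
Let $r_k=e^{-\cH(u^k)/d}$ and $\Theta_k=r_k^dq(r_k)$. Jensen's inequality gives $r_k^{-d}\le\|u^k\|_2^2$. So \eqref{eq:nash} with $r=r_k$ gives $\cD(u^k)\ge1/(8\Theta_k)$. By \eqref{eq:stepH},
\[
x_k:=\frac{\tau}{8\Theta_k}\le\min\Big\{d,\ d\log\frac{r_k}{r_{k-1}}\Big\}.
\]
As $q$ is nondecreasing, $\Theta_{k-1}\le e^{-x_k}\Theta_k$. Thus $\Theta_k-\Theta_{k-1}\ge\Theta_kx_k/(1+x_k)\ge\tau/(8d+8)$. Hence $r_k\ge R(k\tau/(8d+8))$, and \eqref{eq:Rscale} concludes the proof.
\end{proof}

In the other direction, comparison with a Gaussian gives
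\begin{equation}\label{eq:Hlow}
\cH(u)\ge-d\log\m(u)-C .
\end{equation}
The next estimate replaces the assumption of finite initial energy.

\begin{proposition}\label{prop:move}
There is a function $\omega:(0,\infty)\to(0,\infty)$, depending only on $\nu$ and with $\omega(0+)=0$, such that
\[
W(u^k,u^0)\le C\omega(T)^{1/4}\big(\m(u^0)+\omega(T)\big)^{3/4}\qquad\text{whenever }k\tau\le T .
\]
Under \eqref{I} one can arrange that $\omega\le C(d,\beta)R$.
\end{proposition}

\begin{proof}
Choose a nondecreasing function $\ell\ge R$ with $t\Lambda(1/\ell(t))\le1$, and set
\[
\omega(T)^{1/4}=\int_0^{2T}\ell(t)^{1/3}R(t)^{-1/12}\,\frac{\mathrm dt}t .
\]
By Lemma \ref{lem:symbol} and \eqref{eq:Rscale} we may take $\ell(t)=C_\nu(t^{1/(d+2)}+t)$. The integral then converges, since $R(t)\ge R(1)t^{1/d}$ for $t\le1$. Under \eqref{I} we have $t\Lambda(1/R(t))\le\beta$. In that case we may take $\ell=(2\beta+1)R$, and \eqref{eq:Rscale} gives $\omega\le C(d,\beta)R$. In both cases $\ell(T)\le C\omega(T)$.

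Let $S=\ell(T)+\max_{k\tau\le T}\m(u^k)$. Given $n\ge1$ with $t=n\tau\le T$, define $r$ by $r^{-1}=\ell(t)^{1/3}S^{2/3}$. Lemma \ref{lem:symbol} gives $t\Lambda(r)S^2\le2r^{-2}$. Suppose that $2n\le k\le4n$ and $k\tau\le T$. By \eqref{eq:stepH}, Proposition \ref{prop:entropy} and \eqref{eq:Hlow}, some $j\in(n,2n]$ satisfies
\[
t\,\cD(u^j)\le\cH(u^n)-\cH(u^{2n})\le C+d\log\frac S{R(t)}\le C\Big(\frac S{R(t)}\Big)^{1/6}.
\]
By \eqref{eq:stepF} and \eqref{eq:Fr},
\[
W^2(u^k,u^{2n})\le4t\big(\cF_r(u^j)-\cF_r(u^k)\big)\le2r^{-2}t\,\cD(u^j)+2t\Lambda(r)S^2 .
\]
Hence $W(u^k,u^{2n})\le C\ell(t)^{1/3}R(t)^{-1/12}S^{3/4}$. By \eqref{eq:stepW}, each of the first two steps of the scheme obeys the same bound with $t=\tau$. Summing over $n=1,2,4,\dots$, we find $W(u^k,u^0)\le C\omega(T)^{1/4}S^{3/4}$ whenever $k\tau\le T$. In particular,
\[
S\le\m(u^0)+C\omega(T)+C\omega(T)^{1/4}S^{3/4}.
\]
Young's inequality gives $S\le C(\m(u^0)+\omega(T))$, and the claim follows.
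\end{proof}

\subsection{The $L^p$ dissipation}
For the rest of the section we assume \eqref{S}, and write
\[
e_p(w)=\frac{(w,w^p)_{\tp}}{\int w^p}.
\]

\begin{lemma}\label{lem:Lp}
For $k\ge1$ and $1\le p<\infty$ we have $(u^k)^p\in H^{\tp}$,
\[
\tau e_p(u^k)\le d,\qquad\text{and}\qquad\|u^{k-1}\|_p\ge\|u^k\|_p\exp\Big(\frac{p-1}p\,\tau e_p(u^k)\Big).
\]
If $\kappa\ge0$, then $\|u^k\|_p\le\|u^{k-1}\|_p$.
\end{lemma}

\begin{proof}
Write $u=u^k$ and $g=u^{k-1}$, and take $\phi,\Phi$ from Theorem \ref{thm:EL}. Let $\Delta_\eps F(x)$ be $2(d+2)\eps^{-2}$ times the mean of $F-F(x)$ over $B_\eps(x)$. Then
\[
0\le\Delta_\eps\phi\le\Delta_\eps\Phi=d+\tau\Delta_\eps v\qquad u\text{-a.e.}
\]
As $\eps\to0$, $\Delta_\eps\phi$ converges a.e. to the trace $\Delta\phi$ of the Alexandrov Hessian. The Fourier transform of $\Delta_\eps v$ is $-a_\eps\psi^{-1}\widehat u$, where $0\le a_\eps\le|\xi|^2$, $a_\eps\to|\xi|^2$, and $a_\eps\psi^{-1}$ is bounded for each $\eps$. Fatou's lemma and dominated convergence give
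\begin{equation}\label{eq:trace}
0\le\int f\Delta\phi\le d\int f-\tau(u,f)_{\tp}
\end{equation}
for all $0\le f\in L^1\cap H^{\tp}$ which vanish on $\{u=0\}$.

Suppose that $u\in L^p$. Let $P_n(z)=z(z\wedge n)^{p-1}$, and let $Q_n\ge0$ be the increasing function associated with it in \eqref{eq:SV}. Then $c_pzP_n\le Q_n^2\le zP_n$. Taking $f=P_n(u)$ in \eqref{eq:trace}, we get
\[
\cD(Q_n(u))\le\frac d\tau\int u^p+C_p\|\mu\|\,\|Q_n(u)\|_2^2,\qquad\|Q_n(u)\|_1^2\le\int u^p .
\]
By \eqref{eq:nash} with small $r$, the sequence $Q_n(u)$ is bounded in $H^{\tp}$. So $u^{(p+1)/2}\in H^{\tp}$, and $u\in L^{p+1}$. By induction, $u^p\in H^{\tp}$ for all $p\ge1$. Now \eqref{eq:trace} with $f=u^p$ gives $\tau e_p(u)\le d$.

By \cite[Theorem 4.4]{Mc97}, $u=g(\nabla\phi)\det D^2\phi$ holds $u$-a.e. Also $\det D^2\phi\le e^{\Delta\phi-d}$. Jensen's inequality and \eqref{eq:trace} yield
\[
\int g^p=\int u^p(\det D^2\phi)^{1-p}\ge\int u^pe^{(p-1)(d-\Delta\phi)}\ge e^{(p-1)\tau e_p(u)}\int u^p .
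\]
If $\kappa\ge0$, then $e_p(u)\ge0$ by \eqref{eq:form} and $\mu\ge0$.
\end{proof}

\subsection{The $L^\infty$ estimate}
We reduce the decay estimates to the following stationary inequality.

\begin{lemma}\label{lem:key}
Assume \eqref{S} and $\lambda(1)=1$. Let $p\ge2$, and let $w\ge0$ satisfy $0<\|w\|_1\le1$, $w^r\in H^{\tp}$ for all $r\ge1$, and $e_p(w)\le d+4$.
\begin{enumerate}[$(i)$]
\item If $\kappa\ge0$, then $\|w\|_p\le Cp$.
\item There is $\eps_d>0$ with the following property. If $\|\mu\|\le\eps_d$, $s\ge1$ and $\lambda(p^4)\le256\lambda(s^4)$, then
\[
\|w\|_p\le\max\Big\{1,\ 2^{1/\lambda(s^4)}(Cs)^{C/s}\Big(\|w\|_s+\frac C{\lambda(s^4)}\Big)\Big\}.
\]
\end{enumerate}
\end{lemma}

The point of $(ii)$ is that the right-hand side does not involve $p$, which may be arbitrarily large compared with $s$.

\begin{proof}
We may assume that $\|w\|_p\ge1$. Put
\[
V=w^{(p+1)/2},\qquad X=\int w^{p+1},\qquad Z=\int w^p,\qquad E=(w,w^p)_{\psi_0}+\int w^p\,(\mu*w).
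\]
H\"older's inequality gives $X\ge Z^{p/(p-1)}$, so $X/Z\ge\|w\|_p\ge1$. For every finite even measure $\pi\ge0$, the arithmetic-geometric mean inequality gives $\int V(\pi*V)\le\int w^p(\pi*w)$. Together with \eqref{eq:SV} and the hypothesis on $e_p(w)$, this yields
\begin{equation}\label{eq:E}
\cD(V)\le pE,\qquad E\le(d+4)Z+\kappa_-X .
\end{equation}
If $\kappa\ge0$, then \eqref{eq:nash} with $r=1$ and $\|V\|_1^2\le Z$ give $X\le CpZ$. This proves $(i)$.

For $(ii)$, assume $\|\mu\|\le\eps_d\le\frac18$. The constants below do not depend on $\eps_d$. We have $E\le CX$, and $c\lambda\le\tl\le C\lambda$ on $[1,\infty)$ by Lemma \ref{lem:compare}.

\smallskip
\textbf{Step 1. -- Mollification.}
For $K>0$ we have $1-\widehat\rho(\xi/K)\le C(1\wedge|\xi|^2K^{-2})\le C\tp(\xi)/\lambda(K)$, by \eqref{eq:low}. Hence
\begin{equation}\label{eq:moll1}
X-\int w^p(\rho_K*w)\le X-\int V(\rho_K*V)=\frac12\int\|\delta_hV\|_2^2\,\rho_K(h)\d h\le\frac{CpE}{\lambda(K)} .
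\end{equation}
Write $w^p=V^\theta$ with $\theta=2p/(p+1)\in[1,2]$. By H\"older's inequality, $\|\delta_hw^p\|_{(p+1)/p}\le C\|\delta_hV\|_2\|V\|_2^{\theta-1}$. Therefore
\begin{equation}\label{eq:moll2}
\|w^p-\rho_K*w^p\|_{(p+1)/p}\,\|w\|_{p+1}\le C\big(p/\lambda(K)\big)^{1/2}X .
\end{equation}

\smallskip
\textbf{Step 2. -- The long jumps.}
Let $N=N_0s^8$, where $N_0=N_0(d)\ge1$ is fixed below, and let $\chi(x)=(1-\rho(Nx)/\rho(0))^2$. Then $0\le\chi\le1$, and $\chi\ge c$ outside $B_{1/N}$. Moreover, $\chi$ vanishes to fourth order at $0$ and has spectrum in $B_{2N}$. Define
\[
J^+=2\chi\tn,\qquad J=J^+-\chi\mu,\qquad\Gamma=\kappa_++\|J^+\|+\lambda(N)/p .
\]
We claim that
\begin{equation}\label{eq:Gamma}
\Gamma\ge c\lambda(s^4)\ge c .
\end{equation}
Splitting $\tn$ at $|h|=1/N$ gives
\[
\lambda(s^4)\le C\tl(s^4)\le C(\kappa_++\|J^+\|)+C\frac{s^8}{N^2}\tl(N)\le C(\kappa_++\|J^+\|)+\frac{C\lambda(N)}{N_0N}.
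\]
If $N\ge p^4$, the last term is at most $C\lambda(N)/p$. If $N<p^4$, it is at most $256CN_0^{-2}\lambda(s^4)$, which is absorbed by the left-hand side for large $N_0$. This proves \eqref{eq:Gamma}. In particular, $\|J\|\le C\Gamma$.

Since $\delta_hw\,\delta_hw^p\ge0$ and $\chi\le1$, formula \eqref{eq:form} gives $E\ge(\kappa_++\|J^+\|)X-\int w^p(J*w)$. We add $\lambda(N)/p$ times \eqref{eq:moll1} with $K=N$, and obtain
\begin{equation}\label{eq:GX}
\Gamma X\le CE+\int w^p(J*w)+\frac{\lambda(N)}p\int w^p(\rho_N*w).
\end{equation}

\smallskip
\textbf{Step 3. -- Regularity of $J$.}
We show that
\begin{equation}\label{eq:J}
\|J*(\rho_{2K}-\rho_K)\|_1\le CN\lambda(K)^2/K\qquad(K\ge N).
\end{equation}
The operator with symbol $\tp$ is
\[
\tL f=\kappa f-A:D^2f-\int(\delta_hf+\delta_{-h}f)\d\tn(h)+\mu*f .
\]
Let $f\in L^2$ have spectrum in $B_{4K}$. Then $\tL Lf=L\tL f=-\Delta f$, and Bernstein's inequality gives $\|\tL f\|_\infty\le C\lambda(K)\|f\|_\infty$. Since $\chi$ vanishes to fourth order at $0$, we also have $\int f\d J=-\tL(\chi f)(0)$.

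Let $g$ be a Schwartz function with spectrum in $B_{2K}$. Put $g_1=\tL g$ and
\[
g_2=L(\chi g_1)-\chi Lg_1=g_1L\chi-2\int\delta_h\chi\,\delta_hg_1\d\nu(h).
\]
The spectrum of $g_2$ lies in $B_{4K}$. Since $\int(1\wedge|h|^2)\d\nu=q(1)=1$, we have $\|g_2\|_\infty\le CNK\|g_1\|_\infty$. Now
\[
\int\Delta g\d J=\tL(\chi Lg_1)(0)=-\Delta(\chi g_1)(0)-\tL g_2(0)=-\tL g_2(0).
\]
Hence $|\int\Delta g\d J|\le CNK\lambda(K)^2\|g\|_\infty$.

As $\widehat\rho$ is smooth and radial, $\rho_{2K}-\rho_K=K^{-2}\Delta\zeta_K$, where $\zeta_K=K^d\zeta(K\cdot)$ and $\zeta$ is a radial Schwartz function with spectrum in $B_2$. Taking $g=\zeta_K*\varphi$ with $\varphi\in C_c^\infty$ proves \eqref{eq:J} by duality.

\smallskip
\textbf{Step 4. -- Conclusion.}
Let $0<\eps<1$ and $M=(Ns^{16}\eps^{-5})^2$. Let $K_*$ be the first of the numbers $M,2M,4M,\dots$ with $\lambda(K_*)\ge p\eps^{-2}$. Consider an earlier number $K$ in this list. If $K\le p^4$, then $\lambda(K)\le256\lambda(s^4)\le256s^8$. If $K>p^4$, then $\lambda(K)\le K^{1/4}\eps^{-2}$. Summing \eqref{eq:J}, we get
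\[
\|J*(\rho_{K_*}-\rho_M)\|_1\le CNs^{16}\eps^{-4}M^{-1/2}=C\eps .
\]
Decompose $J=J*\rho_M+J*(\rho_{K_*}-\rho_M)+(J-J*\rho_{K_*})$, and apply \eqref{eq:moll2} to the last part. This gives
\[
\int w^p(J*w)\le\|J^+\|\,\|\rho_M*w\|_\infty Z+C\eps\Gamma X .
\]
Both $\|\rho_M*w\|_\infty$ and $\|\rho_N*w\|_\infty$ are at most $(CM^d)^{1/s}\|w\|_s$. We insert these bounds and \eqref{eq:E} into \eqref{eq:GX}, divide by $\Gamma Z$, and use \eqref{eq:Gamma}:
\[
\Big(1-C\eps-\frac{C\eps_d}{\lambda(s^4)}\Big)\frac XZ\le(CM^d)^{1/s}\|w\|_s+\frac C{\lambda(s^4)} .
\]
Choose $\eps=1/(4Cs)$ and $\eps_d\le1/(4C)$. Then $M\le C's^{58}$, and the bracket is at least $2^{-1/s-1/\lambda(s^4)}$. Since $\|w\|_p\le X/Z$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:discrete}
Assume \eqref{S}, and let $n\ge1$ and $R=R(n\tau)$. If $\kappa\ge0$, then $\|u^n\|_p\le CpR^{-d(1-1/p)}$ for $1\le p<\infty$. If $\|\mu\|q(R)\le\eps_d$, then $\|u^{k}\|_\infty\le CR^{-d}$ for all $k\ge n$.
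\end{theorem}

\begin{proof}
We rescale. The L\'evy symbol $\psi_R(\xi)=R^2\psi(\xi/R)/q(R)$ has $q_R(r)=q(Rr)/q(R)$, so $\lambda_R(1)=1$. Moreover, $\tp_R(\xi)=q(R)\tp(\xi/R)$ satisfies \eqref{S} with $\kappa_R=q(R)\kappa$ and $\|\mu_R\|=q(R)\|\mu\|$. Set
\[
w_k(x)=\frac knR^du^k(Rx),\qquad Y_p=\max_{1\le k\le n}\|w_k\|_p .
\]
By \eqref{eq:R}, the quantity $e_p(w_k)$ computed with $\tp_R$ equals $k\tau e_p(u^k)$.

Let $p\ge2$, and let $k$ realize the maximum $Y_p$. If $k=1$, then $k\tau e_p(u^k)\le d$ by Lemma \ref{lem:Lp}. If $k\ge2$, then $(k-1)\|u^{k-1}\|_p\le k\|u^k\|_p$. The same lemma now gives $\tau e_p(u^k)\le2\log\frac k{k-1}\le4/k$. So Lemma \ref{lem:key} applies to $w_k$ in both cases. Its part $(i)$ gives the first claim for $p\ge2$, and interpolation with $L^1$ gives it for $p<2$.

For the second claim, let $p_0=1$ and choose $p_j$ with $\lambda_R(p_j^4)=256^j$. Then $p_j\ge2^j$, since $\lambda_R(N)\le N^2$ for $N\ge1$. Lemma \ref{lem:key} $(ii)$ gives
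\[
Y_{p_{j+1}}\le\max\big\{1,\ 2^{256^{-j}}(Cp_j)^{C/p_j}\big(Y_{p_j}+C\,256^{-j}\big)\big\},\qquad Y_{p_0}=1 .
\]
As $\sum_jp_j^{-1}\log(Cp_j)\le C$, we get $\sup_jY_{p_j}\le C$. Thus $\|w_n\|_\infty\le C$, which is the claim for $k=n$. For $k>n$, apply the same argument to the sequence $(u^{k-n+i})_{i\ge0}$.
\end{proof}

\section{Convergence of discrete approximations}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:A} $(ii)$ and $(iii)$]
Constants may now depend on $\nu,u_0,a,b$, but not on the small parameter $\tau$. By Proposition \ref{prop:move}, $\m(u_\tau(t))$ is bounded on bounded time intervals. Summing \eqref{eq:stepH}, and using Proposition \ref{prop:entropy} and \eqref{eq:Hlow}, we get
\begin{equation}\label{eq:Dbound}
\int_a^b\cD(u_\tau(t))\d t\le C\qquad(0<a<b).
\end{equation}
This also holds for $a=0$ if $\cH(u_0)<\infty$.

Let $a>0$. By \eqref{eq:Dbound} on $(a/2,a)$, \eqref{eq:Fr} and the monotonicity of the energy, $|\cF(u_\tau(t))|\le C$ on $[a,b]$. Since $a$ and $b$ are arbitrary, \eqref{eq:stepF} gives
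\begin{equation}\label{eq:speed}
\sum_{a\le k\tau\le b+\tau}\frac{W^2(u^k_\tau,u_\tau^{k-1})}{2\tau}\le\sum_{a\le k\tau\le b+\tau}\big(\cF(u_\tau^{k-1})-\cF(u_\tau^k)\big)\le C .
\end{equation}
Thus the discrete speeds are bounded in $L^2(a,b)$. The Arzel\`a--Ascoli theorem in the form \cite[Proposition 3.3.1]{AGS08} and a diagonal argument give a subsequence which converges narrowly for every $t>0$. The limit $u$ is of class $AC^2_{\rm loc}$ on $(0,\infty)$, and $\cF(u(t))<\infty$ there. (If $\cF(u_0)<\infty$, then \eqref{eq:speed}, and hence the $AC^2$ bound, extends down to time $0$.) By Proposition \ref{prop:move}, $W(u(t),u_0)\to0$ as $t\to0$.

The second moments are bounded, so $W_1(u_\tau(t),u(t))\to0$ boundedly. By Fatou's lemma, \eqref{eq:Dbound} holds for $u$. We integrate \eqref{eq:interp} in time, let $\tau\to0$, and then let $N\to\infty$. With $f_\tau=u_\tau-u$, this gives
\begin{equation}\label{eq:strong}
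\int_a^b\big(\|f_\tau\|_2^2+|f_\tau|^2_{\psi^{-1}}\big)\d t\to0 .
\end{equation}
Together with \eqref{eq:Dbound}, this proves $(ii)$. For $a>0$ the same argument applies to $u_\tau(\cdot-\tau)$.

Next, $\nabla v_\tau-\nabla v=\nabla k_1*f_\tau+\nabla\cK f_\tau$. By \eqref{eq:strong} the first term tends to $0$ in $L^2(a,b;L^\infty)$. By Lemma \ref{lem:loc}, $\cK f_\tau$ tends to $0$ in $L^2(a,b;L^2_{\rm loc})$ and is bounded in $L^2(a,b;H^1_{\rm loc})$. If $\psi\ge c(1\wedge|\xi|^2)$, then also $\|\nabla v_\tau-\nabla v\|_2^2\le C(|f_\tau|^2_{\psi^{-1}}+\cD(f_\tau))$. This proves $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} $(vi)$, $(vii)$ and Theorem \ref{thm:B} $(i)$, $(iii)$]
Item $(vi)$ follows from \eqref{eq:stepH} and Proposition \ref{prop:entropy} by lower semicontinuity. Under \eqref{I}, Proposition \ref{prop:move} gives the moment bound in $(vii)$. The proof of \eqref{eq:Dbound} then yields
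\[
\int_t^{2t}\cD(u(r))\d r\le C(d,\beta)\log\big(2+\m(u_0)/R(t)\big).
\]
We apply \eqref{eq:nash} with radius $R(t)$ to complete $(vii)$.

The $L^p$ norms, $1<p\le\infty$, are narrowly lower semicontinuous. So the upper bounds in Theorem \ref{thm:B} $(i)$ and $(iii)$ follow from Lemma \ref{lem:Lp} and Theorem \ref{thm:discrete}; for $(i)$ take $n=\lfloor(t\wedge t_0)/\tau\rfloor$. For the lower bound, note that $u(t)$ has mass at least $\frac34$ in the ball of radius $2\m(u(t))$. We conclude by H\"older's inequality, Lemma \ref{lem:compare} and Theorem \ref{thm:A} $(vii)$.
\end{proof}

\section{Weak solution of the equation and energy dissipation}\label{sec:weak}

\subsection{The limiting equation}

\begin{proof}[Proof of Theorem \ref{thm:A} $(iv)$]
Let $\eta\in C_c^\infty(\R^d;\R^d)$. By Proposition \ref{prop:flux}, \eqref{eq:Dbound} and \eqref{eq:strong},
\begin{equation}\label{eq:fluxconv}
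\int\eta\cdot u_\tau\nabla v_\tau\d x\longrightarrow\int\eta\cdot u\nabla v\d x\qquad\text{in }L^1_{\rm loc}(0,\infty).
\end{equation}
For $\varphi\in C_c^\infty(\R^d)$, Theorem \ref{thm:EL} and Taylor's formula give
\[
\Big|\int\varphi\,(u^k_\tau-u_\tau^{k-1})+\tau\int u^k_\tau\,\nabla v^k_\tau\cdot\nabla\varphi\Big|\le\tfrac12\|D^2\varphi\|_\infty W^2(u^k_\tau,u_\tau^{k-1}).
\]
We sum over $k$ and use \eqref{eq:speed} and \eqref{eq:fluxconv}. This gives
\begin{equation}\label{eq:weak}
\int\varphi\,\big(u(b)-u(a)\big)=-\int_a^b\!\!\int u\,\nabla v\cdot\nabla\varphi\d x\d t\qquad(0<a<b).
\end{equation}
Since $u\nabla v$ is locally integrable, this implies $(iv)$.
\end{proof}

\subsection{Energy dissipation}

\begin{proof}[Proof of Theorem \ref{thm:A} $(v)$]
\textbf{Step 1. -- De Giorgi's interpolation.}
Write $t=(k-1)\tau+\sigma$ with $0<\sigma\le\tau$. Put $g_\tau(t)=u_\tau^{k-1}$ and $\gamma_k=\cF(u_\tau^{k-1})-\cF(u^k_\tau)$. Let $\tu_\tau(t)$ be the minimizer of Proposition \ref{prop:step} for $\sigma$ and $g=u_\tau^{k-1}$. The minimal value is nonincreasing in $\sigma$ and at most $\cF(g)$. Its derivative is $-W^2(\tu_\tau,g)/(2\sigma^2)$ almost everywhere, see \cite[Theorem 3.1.4]{AGS08}. By Theorem \ref{thm:EL}, therefore,
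\begin{equation}\label{eq:DG}
\frac12\int_{(k-1)\tau}^{k\tau}\big(\cI(u_\tau)+\cI(\tu_\tau)\big)\d t\le\gamma_k .
\end{equation}
The minimal value is at least $\cF(u^k_\tau)$, so \eqref{eq:stepF} gives
\begin{equation}\label{eq:close}
|\tu_\tau-g_\tau|^2_{\psi^{-1}}\le2\gamma_k .
\end{equation}
Comparing the minimization problems for $\sigma$ and $\tau$ gives $W(\tu_\tau,g_\tau)\le W(u_\tau,g_\tau)$. Hence $\tu_\tau(t)\to u(t)$ narrowly for $t>0$, with bounded second moments.

\smallskip
\textbf{Step 2. -- The flux of the interpolant.}
We show that \eqref{eq:fluxconv} holds for $\tu_\tau$. Some care is needed, because we have no bound like \eqref{eq:Dbound} for $\tu_\tau$.

Fix $0<a<b$. Recall that $g_\tau\to u$ in $L^2((a,b)\times\R^d)$. Fatou's lemma, applied to $z^2-z\log z\ge0$, gives $\limsup\int_a^b\cH(g_\tau)\le\int_a^b\cH(u)$. Lower semicontinuity and \eqref{eq:Hlow} give $\liminf\int_a^b\cH(\tu_\tau)\ge\int_a^b\cH(u)$. By \eqref{eq:stepH},
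\[
\int_a^b\big(\sigma\cD(\tu_\tau)\big)^{3/2}\d t\le\sqrt d\int_a^b\big(\cH(g_\tau)-\cH(\tu_\tau)\big)\d t\longrightarrow0 .
\]
By \eqref{eq:speed} and H\"older's inequality, $\int_a^b(\gamma_k/\sigma)^{3/4}\d t\le4\sum_k\tau^{1/4}\gamma_k^{3/4}\le C$. Thus \eqref{eq:close} yields
\[
\int_a^b|\tu_\tau-g_\tau|_{\psi^{-1}}\cD(\tu_\tau)^{1/2}\d t\le\Big(\int_a^b\Big(\frac{2\gamma_k}\sigma\Big)^{3/4}\d t\Big)^{2/3}\Big(\int_a^b\big(\sigma\cD(\tu_\tau)\big)^{3/2}\d t\Big)^{1/3}\longrightarrow0 .
\]
Also $\int_a^b|\tu_\tau-g_\tau|^2_{\psi^{-1}}\d t\le C\tau$. By Proposition \ref{prop:flux}, the fluxes of $\tu_\tau$ and $g_\tau$ have the same limit, namely $u\nabla v$.

\smallskip
\textbf{Step 3. -- Conclusion.}
We have $\cI(u)=\sup_\eta\int(2\eta\cdot\nabla v-|\eta|^2)u$, where $\eta$ runs through a countable dense family of test fields. Pass to a further subsequence such that, for a.e. $t$, both fluxes converge against all these $\eta$, and $|f_\tau(t)|_{\psi^{-1}}\to0$. At such times, $\cI(u)\le\liminf\cI(u_\tau)$, $\cI(u)\le\liminf\cI(\tu_\tau)$ and $\cF(u_\tau)\to\cF(u)$. Also $\cF(u_\tau^0)\le\cF(u_0)$. Summing \eqref{eq:DG} and applying Fatou's lemma gives \eqref{eq:EDI}.
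\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $(ii)$]
Let $0<a<b$ and $N\ge1$. The curve $u$ solves the continuity equation with a velocity in $L^2(u\d x\d t)$, and $k_N$ is smooth and even with bounded Hessian. Hence
\[
\Big[\frac12\iint k_N(x-y)u(x,t)u(y,t)\d x\d y\Big]_{t=a}^{t=b}=-\int_a^b\!\!\int u\,\nabla v\cdot(\nabla k_N*u)\d x\d t .
\]
As $N\to\infty$, the left-hand side tends to $\cF(u(b))-\cF(u(a))$. Since $\psi\ge c$ outside $B_1$, we have $\|\nabla v-\nabla k_N*u\|_2^2\le C\int_{|\xi|>N}\tp|\widehat u|^2\d\xi$, which tends to $0$ in $L^1(a,b)$. By Theorem \ref{thm:B} $(i)$, $u$ is bounded on $\R^d\times[a,b]$. So the right-hand side tends to $-\int_a^b\cI(u)\d t$. Finally, $\cF(u(a))\to\cF(u_0)$ as $a\to0$, by \eqref{eq:EDI} and lower semicontinuity.
\end{proof}

\subsection{Necessity of the structure condition}

\begin{proof}[Proof of Theorem \ref{thm:B} $(iv)$]
Let $\mathcal C$ be the set of $f\in C_c^\infty$ with $0\le f\le1$ and $f=1$ near $0$. Define an even tempered distribution by $\cT f=\int\tp\widehat f\dxi$.

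\smallskip
\textbf{Step 1. -- $\cT\ge0$ on $\mathcal C$.}
Let $f\in\mathcal C$ and $u_0=f/\int f$, and let $u$ be as in the hypothesis. The pressure $v_0$ of $u_0$ is smooth with bounded Hessian. Since $\widehat u_0$ decays rapidly, the expansion \eqref{eq:expand} at $u_0$ is valid for the increment $u(t)-u_0$. Write $W_t=W(u(t),u_0)$. Summing \eqref{eq:stepF} and letting $\tau\to0$ gives $W_t^2\le2t(\cF(u_0)-\cF(u(t)))$. Therefore
\[
\frac{W_t^2}{2t}+\frac12|u(t)-u_0|^2_{\psi^{-1}}\le\int v_0\,(u_0-u(t))\le C(W_t+W_t^2).
\]
For small $t$ it follows that $W_t\le Ct$ and $|u(t)-u_0|^2_{\psi^{-1}}\le Ct$. Also $\int_0^t\cD(u)\to0$ as $t\to0$, by Theorem \ref{thm:A} $(vi)$. So Proposition \ref{prop:flux} and \eqref{eq:weak} give
\[
\lim_{t\to0}\frac1t\int\varphi\,(u(t)-u_0)=-\int u_0\nabla v_0\cdot\nabla\varphi\qquad(\varphi\in C_c^\infty).
\]
Take $\varphi\ge0$ supported where $f=1$. The left-hand side is then nonpositive, and the right-hand side equals $\|u_0\|_\infty\int\varphi\Delta v_0$. Hence $\cT u_0=-\Delta v_0(0)\ge0$.

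\smallskip
\textbf{Step 2. -- Representation of $\cT$.}
We adapt the classical argument of Courr\`ege \cite{Cou66}. Fix a radially nonincreasing $\vartheta\in\mathcal C$, and let $\vartheta_n=\vartheta(\cdot/n)$. By \eqref{eq:low}, $\cT\vartheta_n\le C_0:=\int\tp|\widehat\vartheta|\dxi$. If $g\in C_c^\infty(\R^d\setminus\{0\})$ and $0\le g\le1$, then $\vartheta_n-g\in\mathcal C$ for large $n$. So $\cT g\le C_0$. It follows that, away from the origin, $\cT$ is a Radon measure with finite positive part. Write its Jordan decomposition as $\mu-2\tn$.

The bound $\cT(\vartheta_n-\vartheta)\ge-\cT\vartheta$ shows that $\tn$ is finite near infinity. Let $g_\eps=|x|^2\vartheta(x/\eps)$ for $0<\eps\le1$. Since $\Lambda(r)\le Cr^{d+2}$ for $r\ge1$,
\[
|\cT g_\eps|\le\eps^{d+2}\int\tp(\xi)|\widehat{g_1}(\eps\xi)|\dxi\le C .
\]
Testing with $g_1-g_\eps$ shows that $\tn$ integrates $|h|^2$ near $0$. Thus $\tn$ is a symmetric L\'evy measure.

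The function $\tp-2\int(1-\cos\xi\cdot h)\d\tn-\widehat\mu$ is now the Fourier transform of a distribution supported at $0$. It is therefore an even real polynomial. By the growth of $\Lambda$ it has degree at most two, so it equals $\kappa+A\xi\cdot\xi$. We have $A\ge0$, because $\tp\ge0$ and the other terms are $o(|\xi|^2)$. Finally,
\[
0\le\cT f=\kappa+2\int(1-f)\d\tn+\int f\d\mu\qquad(f\in\mathcal C).
\]
The measures $\mu$ and $\tn$ are mutually singular, and $\mu(\{0\})=0$. So the two integrals can be made arbitrarily small together, and $\kappa\ge0$.
\end{proof}

\section{Examples of kernels}\label{sec:ex}

\subsection{Concrete examples}

\begin{example}[Complete Bernstein functions]
Let $\psi(\xi)=f(|\xi|^2)$, where $f\ne0$ is a complete Bernstein function with $f(0+)=0$ and $f(z)=o(z)$ at infinity. Then $z/f(z)$ is a Bernstein function \cite[Proposition 7.1]{SSV12}. So \eqref{S} holds with $\mu=0$. By \eqref{eq:low} and Lemma \ref{lem:compare}, $R=R(t)$ satisfies $R^{d+2}f(R^{-2})\asymp t$. In every dimension, Theorem \ref{thm:B} gives the following sharp rates for $\|u(t)\|_\infty$, where $0<s<1$ and $0<s_1<s_2<1$.
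\[
\begin{array}{c|c|c}
\psi(\xi)&t\to0&t\to\infty\\\hline
|\xi|^{2s}&t^{-d/(d+2-2s)}&t^{-d/(d+2-2s)}\\
|\xi|^{2s_1}+|\xi|^{2s_2}&t^{-d/(d+2-2s_2)}&t^{-d/(d+2-2s_1)}\\
(1+|\xi|^2)^s-1&t^{-d/(d+2-2s)}&t^{-1}\\
\log(1+|\xi|^2)&(t^{-1}\log t^{-1})^{d/(d+2)}&t^{-1}\\
|\xi|^2/(1+|\xi|^2)&t^{-d/(d+2)}&t^{-1}
\end{array}
\]
The first line is the known rate of \cite{CSV13,BIK15,LMS18}. In the last three lines $\tp(0)>0$, so assumption (d) fails.
\end{example}

\begin{example}[The maximum can increase]
Let $\nu=\frac12G_1$, which is smooth, radial and unimodal. Then $\psi=1-e^{-|\xi|^2}$ and
\[
\tp(\xi)=|\xi|^2+b(|\xi|^2),\qquad b(z)=\frac z{e^z-1}=1-\frac z2+\frac{z^2}{12}+O(z^4).
\]
Since $b(|\xi|^2)$ is a Schwartz function, \eqref{S} holds. So solutions become bounded instantly and satisfy the energy identity.

Suppose that \eqref{S} held with $\kappa\ge0$. The growth at infinity forces $A=I$. Averaging against wide Gaussians then forces $\kappa=0$ and $\tn=0$. Hence $\widehat\mu(\xi)=b(|\xi|^2)$. The Taylor expansion gives $\int x_1^2\d\mu>0$ and $\int x_1^6\d\mu=0$, which is impossible. By Theorem \ref{thm:B} $(iv)$, there is a datum $u_0\in C_c^\infty$ for which every gradient flow solution has $\|u(t)\|_\infty>\|u_0\|_\infty$ at some time. The same then holds for the $L^p$ norms with large $p$. Thus a hypothesis on $\tp$ is really needed for the $L^p$ bounds of \cite{FPS25}, although none is needed for existence.
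\end{example}

\subsection{Singular L\'evy measures}

\begin{example}
The symbol $\sum_i|\xi_i|^{2s}$ satisfies \eqref{N} and \eqref{I}, so all of Theorem \ref{thm:A} applies. Next, suppose that the support of $\nu$ spans a subspace of dimension at least three. Near the origin, $\psi$ then dominates a nonnegative quadratic form of rank at least three, so \eqref{N} holds by \eqref{eq:transl}. For $d\ge3$ this covers the finite difference Laplacian
\[
Lf(x)=\sum_{i=1}^d\big(2f(x)-f(x+e_i)-f(x-e_i)\big).
\]
Its symbol vanishes on $2\pi\mathbb Z^d$, so assumption (b) fails.
\end{example}

\begin{example}[The excluded measures]\label{ex:N}
If some probability measure $u$ has $\int|\widehat u|^2\psi^{-1}<\infty$, then $\psi^{-1}$ is integrable near $0$, and hence on $B_1$ by \eqref{eq:transl}. So when \eqref{N} fails, no initial datum satisfies (a). In that case $\nu$ is purely singular and lives on a line or a plane.

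Suppose in addition that $\psi(\xi_0)=0$ for some $\xi_0\ne0$, as for the two-point measure discussed in \cite{FPS25}. Then $\psi$ is $\xi_0$-periodic, so $\tp$ is not integrable near $\xi_0$. Any narrowly continuous curve starting from a Gaussian has $\widehat{u(t)}(\xi_0)\ne0$, and hence $\cD(u(t))=\infty$, for small $t$. So the conclusion of Theorem \ref{thm:A} $(ii)$ is false for such $\nu$. The only measures left undecided are those which violate \eqref{N} while $\psi>0$ away from the origin. They are purely singular and occur only for $d\le2$.
\end{example}

\end{document}
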